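\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\mrs}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\begin{center}
{\Large\bf Eigendamage in linearized elasticity:\\[3pt]
the cohesive fracture limit in every dimension}\\[10pt]
Claude. Autonomous unpublished manuscript
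\end{center}

\begin{abstract}
We determine the $\Gamma$-limit of the eigendamage energies of Auer-Volkmann, Beck and Schmidt for vector-valued displacements in linearized elasticity, in every dimension and with no a priori bound on the displacement. The limit is an elasto-plastic cohesive fracture energy on $GBD$. Its surface density is given by a cell formula, and we show that the explicit formula of the scalar theory fails in general. We also prove compactness and the convergence of Dirichlet problems. The main tool is a truncation of $GBD$ functions to $BD$ functions.
\end{abstract}

\section{Introduction}

A crack in a ductile solid may open, slide, or do both at once, and the material usually yields before it separates. For small strains, an energy describing these effects depends on the symmetric gradient of the displacement. It grows linearly in the plastic strain, and its surface part is linear for small openings and bounded for large ones. Such energies belong to the variational theory of fracture initiated by Francfort and Marigo \cite{FM}. Their relaxation involves the Cantor part of the strain \cite{BBB}.

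Since the crack is an unknown of the problem, one seeks approximations by functionals on Sobolev spaces. Phase field approximations of cohesive energies have been obtained in \cite{CFI16} for scalar fields and in \cite{CFI24,Col} for vector fields with control of the full gradient. Non-local approximations go back to Braides and Dal Maso \cite{BDM}. They were developed for scalar cohesive energies by Lussardi and Vitali \cite{LV}, see also \cite{LM}, and for brittle fracture in linearized elasticity in \cite{Neg,SS}.

The eigendamage model of Auer-Volkmann, Beck and Schmidt \cite{ABS1} is a cohesive version of the eigenfracture model \cite{SFO}. It splits the strain into an elastic part and an eigendeformation, and charges the latter through a bounded function of its local averages. The $\Gamma$-limit was found in \cite{ABS1} in dimension one. The closest result to ours is the recent extension \cite{ABS2} to antiplane shear, that is, to scalar displacements in any dimension under a prescribed $L^\infty$ bound. In both papers the surface density is the energy of a flat crack.

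Here we treat the full problem of linearized elasticity, without an $L^\infty$ bound and for general convex elastic and plastic potentials. The limit is defined on Dal Maso's space $GBD$ \cite{DM} and contains the Cantor part constructed by Dal Maso and Donati \cite{DD}. (For $\Gamma$-limits in $BD$ of local energies whose surface part has linear growth, see \cite{DD2}.) A new effect appears: flat cracks need not be optimal. For the damage function of \cite{ABS1,ABS2} this happens in every dimension $n\ge2$, whichever norm is used to measure the eigendeformation.

The scalar proofs use the $L^\infty$ bound and truncations of the values of the displacement. Such truncations are incompatible with the symmetric gradient. We replace them by a Whitney-type construction, Proposition~\ref{trunc}, which turns a $GBD$ function into a $BD$ function by changing it on cubes of controlled total surface. It is modeled on the Lipschitz truncation method \cite{AF,BDG} and on the Korn--Poincar\'e inequalities of \cite{CCF,CC}. A related result for strains in $L^p$, $p>1$, is proved in \cite{CCS}. This one construction serves for the lower bound of the jump term, for that of the diffuse terms, and for the upper bound.

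\subsection*{Outline}
Section~\ref{sec:set} contains the model and the results. In Section~\ref{sec:pre} we collect facts on $GBD$ and prove the truncation result. Compactness is shown in Section~\ref{sec:com}, the lower bound in Section~\ref{sec:low} and the upper bound in Section~\ref{sec:up}. Section~\ref{sec:min} deals with minimal energies and Section~\ref{sec:surf} with the surface density.

\section{Setting of the problem and main results}\label{sec:set}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain. Let $\M$ be the space of symmetric $n\times n$ matrices with the Euclidean norm, and let $a\odot\nu=\frac12(a\otimes\nu+\nu\otimes a)$. We fix $p\in(1,\infty)$ and three functions:
\begin{itemize}
\item $W\colon\M\to[0,\infty)$ is convex, with $c|A|^p-C\le W(A)\le C(1+|A|^p)$ for some $c,C>0$;
\item $H\colon\M\to[0,\infty)$ is convex, positively $1$-homogeneous, and vanishes only at $0$;
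\item $f\colon[0,\infty)\to[0,\infty)$ is concave, with $f(0)=0$, $c_0:=\lim_{t\to0}f(t)/t\in(0,\infty)$ and $f_\infty:=\sup f<\infty$.
\end{itemize}
The model case of \cite{ABS1,ABS2} is $W=|\cdot|^2$, $H=|\cdot|$ and $f(t)=c_0(t\wedge1)$, where $\wedge$ denotes the minimum.

We write $Eu=\frac12(Du+Du^T)$, denote the density of its absolutely continuous part by $e(u)$, and identify integrable functions with measures. For a finite $\M$-valued measure $\gamma$ we set $H(\gamma):=H(\frac{\mathrm d\gamma}{\mathrm d|\gamma|})|\gamma|$. The inelastic energy of an eigendeformation $\gamma$ is
\[
G_\eps(\gamma):=\frac1\eps\int_\Omega f\Big(\eps\,\frac{H(\gamma)(B_\eps(x)\cap\Omega)}{|B_\eps(x)\cap\Omega|}\Big)\dd x .
\]
Without a bound on $u$, the crack opening need not be integrable in the limit, so that $\gamma$ need not remain a measure. We therefore use the elastic strain $\zeta=Eu-\gamma$ as the second variable. Let $X:=L^0(\Omega;\R^n)\times L^p(\Omega;\M)$, with convergence in measure in the first component and weak convergence in the second. The eigendamage energy is
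\[
\E_\eps(u,\zeta):=\int_\Omega W(\zeta)\dd x+G_\eps(e(u)-\zeta)\qquad\text{if }u\in W^{1,1}(\Omega;\R^n),
\]
and $\E_\eps:=\infty$ elsewhere in $X$.

To describe the limit, let $\omega_m$ be the volume of the unit ball of $\R^m$, with $\omega_0=1$, and let
\[
\Phi_\eps(\gamma):=\frac1\eps\int_{\R^n}f\Big(\frac{H(\gamma)(B_\eps(x))}{\omega_n\eps^{n-1}}\Big)\dd x
\]
be the whole-space version of $G_\eps$. For $a\in\R^n$ and $\nu\in S^{n-1}$ put $u_{a,\nu}:=a\chi_{\{x\cdot\nu>0\}}$. Let $\mathcal Q_\nu$ be the family of open unit cubes centered at $0$ with two faces orthogonal to $\nu$. We define
\begin{equation}\label{cell}
\varphi(a,\nu):=\inf\big\{\Phi_\eps(Ev\mrs Q):\ \eps>0,\ Q\in\mathcal Q_\nu,\ v\in BD(Q),\ v=u_{a,\nu}\text{ near }\partial Q\big\}.
\end{equation}
For $u\in GBD(\Omega)$, with the notation recalled in Section~\ref{sec:pre}, we set
\[
\E(u,\zeta):=\int_\Omega\big(W(\zeta)+c_0H(e(u)-\zeta)\big)\dd x+c_0H(E^cu)(\Omega)+\int_{J_u}\varphi([u],\nu_u)\dd\Hn,
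\]
and $\E:=\infty$ elsewhere in $X$.

\begin{theorem}\label{main}
The functionals $\E_\eps$ $\Gamma$-converge to $\E$ in $X$ as $\eps\to0$. More precisely:
\begin{enumerate}
\item If $(u_\eps,\zeta_\eps)\to(u,\zeta)$ in $X$, then $\liminf_{\eps\to0}\E_\eps(u_\eps,\zeta_\eps)\ge\E(u,\zeta)$.
\item For every $(u,\zeta)\in X$ there are $u_\eps\to u$ in measure with $\limsup_{\eps\to0}\E_\eps(u_\eps,\zeta)\le\E(u,\zeta)$. If $u\in BD(\Omega)$, one can take $u_\eps\to u$ in $L^1$.
\end{enumerate}
\end{theorem}

Compactness is the subject of Theorem~\ref{com}. In the variables and the topology of \cite{ABS1,ABS2} we obtain the following statement. Here the flat norm is the norm of the dual of $W^{1,\infty}_0(\Omega;\M)$.

\begin{corollary}\label{flat}
For $u\in L^1(\Omega;\R^n)$ and finite measures $\gamma$, consider $\E_\eps(u,Eu-\gamma)$ and $\E(u,Eu-\gamma)$, read as $\infty$ if $Eu-\gamma\notin L^p$. The former functionals $\Gamma$-converge to the latter with respect to $L^1$ convergence of $u$ and flat convergence of $\gamma$.
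\end{corollary}

The surface density in the scalar theory \cite{LV,ABS2} is
\[
\theta(s):=\int_{-1}^1f\Big(\frac{\omega_{n-1}}{\omega_n}\,s\,(1-t^2)^{\frac{n-1}2}\Big)\dd t .
\]
This suggests the formula $\varphi(a,\nu)=\theta(H(a\odot\nu))$, which turns out to be false in general.

\begin{theorem}\label{surf}
The function $\varphi$ is continuous and $\varphi(a,\nu)\le\theta(H(a\odot\nu))$. Moreover:
\begin{enumerate}
\item For $a\ne0$ the function $t\mapsto\varphi(ta,\nu)$ is concave on $[0,\infty)$, has slope $c_0H(a\odot\nu)$ at $0$, and tends to $2f_\infty$ as $t\to\infty$.
\item If $n=1$, then $\varphi(a,\nu)=2f(\frac12H(a\nu))$. If $H=|\cdot|$, then $\varphi(a,\nu)\ge\theta(|a\cdot\nu|)$ in every dimension, and hence $\varphi(a,\nu)=\theta(|a|)$ for $a$ parallel to $\nu$.
\item Let $n\ge2$ and $f(t)=c_0(t\wedge1)$. For every $H$ there are $a,\nu$ with
\[
\varphi(a,\nu)<\theta(H(a\odot\nu)).
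\]
For $H=|\cdot|$ this holds whenever $|a\odot\nu|=\omega_n/\omega_{n-1}$ and $a$ is neither parallel nor orthogonal to $\nu$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=1$ the infimum in \eqref{cell} is attained by $u_{a,\nu}$, and the construction of Proposition~\ref{upBD} can be carried out without increasing the $L^\infty$ norm. Thus we recover \cite[Theorem~2.1]{ABS1}. For $n\ge2$ we have no closed formula for $\varphi$. In particular, we do not know whether flat cracks are optimal for $H=|\cdot|$ and $a\perp\nu$. The antiplane result \cite{ABS2} is neither used nor reproved here.
\end{remark}

Boundary value problems converge without any confining term. Let $D\subset\Omega$ be a nonempty open set with Lipschitz boundary, possibly disconnected, on which the body is held. Given $u_0\in W^{1,p}(\Omega;\R^n)$, let $X_D$ be the set of $(u,\zeta)\in X$ with $u=u_0$ and $\zeta=e(u_0)$ a.e.\ in $D$.

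\begin{theorem}\label{dir}
The functional $\E$ attains its minimum on $X_D$, and $\inf_{X_D}\E_\eps\to\min_{X_D}\E$. Suppose that $\eps_k\to0$, $(u_k,\zeta_k)\in X_D$ and $\E_{\eps_k}(u_k,\zeta_k)-\inf_{X_D}\E_{\eps_k}\to0$. Then, along a subsequence, there are piecewise rigid motions $b_k$ vanishing on $D$ such that $(u_k-b_k,\zeta_k)$ converges in $X$ to a minimizer.
\end{theorem}

Finally, the second variable can be eliminated. Put $\psi(A):=\min_{Z\in\M}\{W(Z)+c_0H(A-Z)\}$.

\begin{corollary}\label{one}
With respect to convergence in measure, the functionals $\inf_\zeta\E_\eps(\cdot,\zeta)$ $\Gamma$-converge to the functional that equals
\[
\int_\Omega\psi(e(u))\dd x+c_0H(E^cu)(\Omega)+\int_{J_u}\varphi([u],\nu_u)\dd\Hn
\]
on $GBD(\Omega)$ and $\infty$ elsewhere.
\end{corollary}

\section{Preliminaries}\label{sec:pre}

Measures are extended by zero outside their domain. A cube $Q$ has side $\ell(Q)$, and $tQ$ is the concentric cube of side $t\ell(Q)$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. A \emph{piecewise rigid motion} is a function $\sum_jb^j\chi_{P_j}$, where the $b^j$ are rigid motions and $(P_j)$ is a Caccioppoli partition. For open $V$, the map $\gamma\mapsto H(\gamma)(V)$ is subadditive and weakly-$*$ lower semicontinuous. For this and for standard facts on rectifiable sets and densities we refer to \cite{AFP}.

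\paragraph{Functions of bounded deformation.}
The space $BD(V)$ consists of all $v\in L^1(V;\R^n)$ for which $Ev$ is a finite measure. We use its trace and structure theory \cite{Tem,ACD}. The Korn--Poincar\'e inequality and the compact embedding into $L^1$ have the following two consequences.
\begin{itemize}
\item[(B1)] If $V$ is bounded and Lipschitz, $v_k\in BD(V)$, $\sup_k|Ev_k|(V)<\infty$ and $v_k\to v$ in measure, then $v\in BD(V)$, $v_k\to v$ in $L^1$ and $Ev_k\wsto Ev$.
\item[(B2)] If $v\in BD(Q)$ vanishes on half of the volume of the cube $Q$, then $\int_Q|v|\dd x\le C\ell(Q)|Ev|(Q)$.
\end{itemize}

Let $U$ be bounded and open. For $\xi\in S^{n-1}$ and $y\in\xi^\perp$ put $B^\xi_y:=\{t:y+t\xi\in B\}$ and $u^\xi_y(t):=u(y+t\xi)\cdot\xi$. Let $D^d$ denote the non-atomic part of the derivative of a function of one variable. A measurable $u\colon U\to\R^n$ belongs to $GBD(U)$ if there is a finite measure $\lambda$ such that, for every $\xi$, almost all $u^\xi_y$ are in $BV_{\rm loc}(U^\xi_y)$ and
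\begin{equation}\label{gbd}
\int_{\xi^\perp}\Big(|D^du^\xi_y|(B^\xi_y)+\sum_{t\in B^\xi_y}|[u^\xi_y](t)|\wedge1\Big)\dd y\le\lambda(B)\qquad\text{for all Borel sets }B\subset U.
\end{equation}
This is a vector space containing $BD(U)$. We use three results about it.
\begin{itemize}
\item[(G1)] \cite{DM} A function $u\in GBD(U)$ has finite one-sided approximate limits $u^\pm$ at $\Hn$-a.e.\ point of any $C^1$ hypersurface. Its jump set $J_u$ is countably $(n-1)$-rectifiable, with normal $\nu_u$ and jump $[u]=u^+-u^-$. Almost every slice $u^\xi_y$ jumps only on $(J_u)^\xi_y$, by $\pm[u]\cdot\xi$.
\item[(G2)] \cite{DD} There is a finite $\M$-valued measure $E^du=e(u)\mathcal L^n+E^cu$, with $E^cu\perp\mathcal L^n$, which vanishes on $\Hn$-$\sigma$-finite sets and satisfies
\[
E^du(B)\xi\cdot\xi=\int_{\xi^\perp}D^du^\xi_y(B^\xi_y)\dd y
\]
for all $\xi$ and all Borel sets $B$. Moreover, $\int_{J_u}|[u]|\wedge1\dd\Hn<\infty$. If $u\in BD(U)$, then $Eu=E^du+[u]\odot\nu_u\,\Hn\mrs J_u$.
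\item[(G3)] \cite[Theorem~1.1]{CC} Let $u_k\in GBD(\Omega)$ satisfy \eqref{gbd} with measures of bounded mass. Then there are a subsequence, a Caccioppoli partition $(P_j)$ of $\Omega$, piecewise rigid motions $b_k=\sum_jb_k^j\chi_{P_j}$ and $u\in GBD(\Omega)$ with
\begin{equation}\label{conv}
u_k-b_k\to u\quad\text{and}\quad|b_k^i-b_k^j|\to\infty\ \text{ for }i\ne j,\qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{itemize}
By (G1), (G2) and the area formula, \eqref{gbd} holds with the finite measure
\[
\lambda_u:=|E^du|+(|[u]|\wedge1)\,\Hn\mrs J_u .
\]
We have $\lambda_{u+v}\le\lambda_u+\lambda_v$, and $\lambda_u\le\sqrt2|Eu|$ for $u\in BD$. Slicing shows that $GBD$ is preserved under multiplication by the characteristic function of a polyhedral set, and under extension by zero from a Lipschitz domain. These operations restrict $E^du$ and create jumps only on the boundary of the set. A piecewise rigid motion $b$ lies in $GBD$, with $E^db=0$ and $\Hn(J_b)<\infty$.

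We call a sequence $(O_k)$ \emph{thin} if each $O_k$ is a countable union of open axis-parallel cubes whose sides $s_{k,i}$ satisfy $\sup_k\sum_is_{k,i}^{n-1}<\infty$ and $\sup_is_{k,i}\to0$. In this case
\begin{equation}\label{thin}
|O_k|\to0\qquad\text{and}\qquad|E^du|(O_k)\to0\quad\text{for each }u\in GBD(U).
\end{equation}
Indeed, $r^{1-n}|E^du|(B_r(x))\to0$ outside an $\Hn$-$\sigma$-finite set, hence for $|E^du|$-a.e.\ $x$. By Egorov's theorem the convergence is uniform on a set whose complement has arbitrarily small measure. Each cube meeting this set has measure $o(1)s_{k,i}^{n-1}$, uniformly in $i$.

\paragraph{The non-local energy.}
The function $f$ is nondecreasing and subadditive, and $f(1)(t\wedge1)\le f(t)\le c_0t$. Hence $G_\eps$ and $\Phi_\eps$ are subadditive, and
\begin{equation}\label{phi}
\Phi_\eps(\gamma\mrs B)\le\Phi_\eps(\gamma)\le\min\big\{c_0H(\gamma)(\R^n),\ f_\infty\eps^{-1}|\spt\gamma+B_\eps|\big\}.
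\end{equation}
If $v(y)=u(x_0+ry)$, a change of variables gives
\begin{equation}\label{scale}
\Phi_{\eps/r}(Ev\mrs A)=r^{1-n}\Phi_\eps\big(Eu\mrs(x_0+rA)\big).
\end{equation}

\begin{lemma}\label{basic}
The function $\varphi$ is continuous, $\varphi(-a,-\nu)=\varphi(a,\nu)\le\theta(H(a\odot\nu))\le2f_\infty$, and $|\varphi(a,\nu)-\varphi(a',\nu)|\le C(|a-a'|\wedge1)$.
\end{lemma}

\begin{proof}
The symmetry follows from $u_{-a,-\nu}=u_{a,\nu}-a$. The upper bound follows from $\Phi_\eps(Eu_{a,\nu}\mrs Q)\le(1+2\eps)^{n-1}\theta(H(a\odot\nu))$. Adding $u_{a'-a,\nu}$ to a competitor gives $\varphi(a',\nu)\le\varphi(a,\nu)+C|a-a'|$. For a rotation $R$, the competitor $Rv(R^T\cdot)$ gives $\varphi(Ra,R\nu)\le(1+C|R-\mathrm{Id}|)\varphi(a,\nu)$. These estimates imply the remaining claims.
\end{proof}

\paragraph{Truncation in $GBD$.}
In the rest of this section, constants depend only on $n$. We begin with a variant of the Korn--Poincar\'e inequalities of \cite{CCF,CC}, proved by the same simplex argument.

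\begin{lemma}\label{korn}
For every open cube $Q$ and $z\in GBD(Q)$ there is a rigid motion $b$ with $\int_Q|z-b|\wedge1\dd x\le C\ell(Q)\lambda_z(Q)$.
\end{lemma}

\begin{proof}
By scaling let $\ell(Q)=1$. Put $m:=\lambda_z(Q)$ and $d(x,y):=|(z(x)-z(y))\cdot(x-y)|\wedge1$. By \eqref{gbd}, $\int_{Q\cap(Q-h)}d(x,x+h)\dd x\le Cm$ for every $h\in\R^n$. Hence $\int_Q\int_Qd\le Cm$. Fix small balls around the vertices of a simplex inside $Q$. Averaging over these balls, we find vertices $y_0,\dots,y_n$ of a uniformly nondegenerate simplex with
\[
\sum_{i,j}d(y_i,y_j)+\sum_i\int_Qd(x,y_i)\dd x\le C_1m .
\]
If $C_1m\ge1$, take $b=0$. Otherwise, the gradient $A$ of the affine interpolant of $z$ at the $y_i$ satisfies $|A(y_i-y_j)\cdot(y_i-y_j)|\le C_1m$. By polarization $|A+A^T|\le Cm$. So there is a rigid motion $b$ such that $w:=z-b$ satisfies $|w(y_i)|\le Cm$ for all $i$. Replacing $z$ by $w$ does not change $d$. Since $|w(x)|\le C\sum_i|w(x)\cdot(x-y_i)|$, we get $|w(x)|\wedge1\le C\sum_id(x,y_i)+Cm$. It remains to integrate.
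\end{proof}

We also need that affine maps $b$ on a cube $Q$ satisfy
\begin{equation}\label{aff}
\|b\|_{L^\infty(Q)}\wedge1\le C|Q|^{-1}\int_Q|b|\wedge1\dd x .
\end{equation}
If $\|b\|_{L^\infty(Q)}\le1$, this is the equivalence of norms. Otherwise one applies that case to $b/\|b\|_{L^\infty(Q)}$.

\begin{Prop}\label{trunc}
There are $\eta,C>0$ with the following property. Let $V\Subset U$ be bounded open sets, $V$ Lipschitz. Let $z\in GBD(U)$, and let $\delta\in2^{\mathbb Z}$ satisfy $10\sqrt n\,\delta<\dist(V,\partial U)$. Then there is a countable union $O$ of open axis-parallel cubes $K_i$, of sides $s_i\le10\delta$, such that
\begin{equation}\label{cubes}
\lambda_z(K_i)>0,\qquad\sum_is_i^{n-1}\le C\lambda_z(O),
\end{equation}
and the following statements hold.
\begin{enumerate}
\item There is $v\in BD(V)$ with $v=z$ a.e.\ in $V\setminus O$ and $\lambda_{v-z}(V)\le C\lambda_z(O\cup J_z)$.
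\item If $m:=\int_U|z|\wedge1\dd x\le\eta\delta^n$, there is $v\in BD(V)$ with $v=z$ a.e.\ in $V\setminus O$ and $|Ev-E^dz|(V)\le C\lambda_z(O\cup J_z)+Cm/\delta$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: The exceptional set.} Write $\lambda=\lambda_z$. Call a closed dyadic cube $P$ \emph{heavy} if $\ell(P)\le\delta$ and $\lambda(3P)>\eta\ell(P)^{n-1}$. Going through the heavy cubes in order of decreasing size, select a maximal family $(P_i)$ for which the cubes $3P_i$ are disjoint. Let $K_i$ be the interior of $10P_i$. Then \eqref{cubes} holds, and $3P\subset O$ for every heavy $P$.

\emph{Step 2: Smooth approximations.} For dyadic $h\le\delta/4$, consider the dyadic cubes $Q$ that satisfy either $\ell(Q)\le h$, or $\ell(Q)\le\delta$ and $3Q\subset O$. The maximal ones form a tiling $\mathcal W_h$ of $\R^n$. Write $Q\sim Q'$ if two of its cubes intersect. In that case $\ell(Q')\ge\ell(Q)/2$. Otherwise $\ell(Q)>h$, and the parent $P$ of $Q'$ would satisfy $3P\subset3Q\subset O$, contradicting maximality.

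It follows that the interior $Q^*$ of $\frac32Q$ meets only cubes $Q'\sim Q$, and that the sets $Q^*$ have bounded overlap. By rescaling a fixed bump function and normalizing, we obtain a partition of unity $\phi_Q\in C_c^\infty(Q^*)$ with $|\nabla\phi_Q|\le C/\ell(Q)$. Below we use only cubes meeting $V$ and their neighbors. For these $Q^*\subset U$.

If $\ell(Q)<\delta$, let $b_Q$ be given by Lemma~\ref{korn} on $Q^*$. The parent of $Q$ is not heavy, so $\lambda(Q^*)\le C\eta\ell(Q)^{n-1}$. If $\ell(Q)=\delta$, let $b_Q:=0$. Set $v_h:=\sum_Q\phi_Qb_Q$ in $V$.

In case (i), let $\lambda':=\lambda$, and let $F$ be the union of the cubes of $\mathcal W_h$ of side at least $\delta/2$. This is a compact subset of $O$ that does not depend on $h$. In case (ii), let $F:=\emptyset$ and $\lambda':=\lambda+\delta^{-1}(|z|\wedge1)\mathcal L^n\mrs(O\cap U)$. In both cases, if $Q\not\subset F$ meets $V$ and $Q'\sim Q$, then
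\[
\beta_{Q'}:=\ell(Q')^{-n}\int_{Q'^*}|z-b_{Q'}|\wedge1\dd x\le C\min\big\{\eta,\ \ell(Q')^{1-n}\lambda'(Q'^*)\big\},
\]
with $C$ independent of $\eta$. The set $Q^*\cap Q'^*$ contains a cube of side $\ell(Q)/4$. We fix $\eta$ so small that \eqref{aff} on this cube yields $\|b_Q-b_{Q'}\|_{L^\infty(Q)}\le C(\beta_Q+\beta_{Q'})$. On $Q$ we have $e(v_h)=\sum_{Q'\sim Q}(b_{Q'}-b_Q)\odot\nabla\phi_{Q'}$. Therefore
\begin{equation}\label{whit}
\int_{Q\cap V}|e(v_h)|\dd x\le C\sum_{Q'\sim Q}\lambda'(Q'^*)\qquad\text{for }Q\not\subset F.
\end{equation}

\emph{Step 3: The limit $h\to0$.} On each compact subset of $O$, the function $v_h$ is independent of $h$ for small $h$. If $Q^*\not\subset O$, then $\ell(Q)=h$. Thus Lemma~\ref{korn} gives $\int_{V\setminus O}|v_h-z|\wedge1\dd x\le Ch\lambda(U)$. So $v_h$ converges in measure to a function $\tilde v$ with $\tilde v=z$ in $V\setminus O$. By \eqref{whit} and the compactness of $F\subset O$, the strains $e(v_h)$ are bounded in $L^1(V)$. By (B1), $\tilde v\in BD(V)$ and $Ev_h\wsto E\tilde v$.

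For small $h$, the cubes meeting a given compact subset of $O$, and their neighbors, satisfy $Q^*\subset O$. Hence \eqref{whit} gives
\[
|E\tilde v|(V\cap O\setminus F)\le C\lambda'(O).
\]
Next let $A\subset V\setminus O$ be compact and $t>0$ small. For $h\le t$, every cube meeting $A+B_t$ has side at most $t$. So $|E\tilde v|(A)\le C\lambda'(A+B_{Ct})$. Letting $t\to0$ shows that $|E\tilde v|\le C\lambda$ on $V\setminus O$. Since $E^dz$ vanishes on $J_{\tilde v}$, we obtain
\[
|E\tilde v|(J_{\tilde v}\setminus O)\le C\lambda(J_z).
\]
Finally, by \eqref{cubes} and the Borel--Cantelli lemma, almost every line in a given direction $\xi$ meets only finitely many $K_i$. On such a line the set $(V\setminus O)^\xi_y$ is open up to finitely many points, and for a.e.\ $y$ the slices of $\tilde v$ and $z$ agree a.e.\ on it. By (G2), $E^d\tilde v=E^dz$ on $V\setminus O$. Altogether,
\[
|E\tilde v-E^dz|(V\setminus F)\le C\lambda'(O\cup J_z).
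\]
This proves (ii) with $v=\tilde v$.

For (i) take $v:=\tilde v\chi_{V\setminus F}$. The last estimate gives $\lambda_{v-z}(V\setminus F)\le C\lambda(O\cup J_z)$, while $\lambda_{v-z}(V\cap F)\le\lambda(O)+\Hn(\partial F)$. Since $F$ is a union of dyadic cubes of side $\delta/2$, we have $\Hn(\partial F)\le C|O|/\delta\le C\sum_is_i^{n-1}\le C\lambda(O)$.
\end{proof}

\begin{corollary}\label{null}
Let $V\Subset U$ be as above. Let $z_k\in GBD(U)$ tend to $0$ in measure, with $\sup_k\lambda_{z_k}(U)<\infty$. For large $k$ there are sets $O_k$ forming a thin sequence, whose cubes meet $U$ and satisfy $\sum_is_{k,i}^{n-1}\le C\lambda_{z_k}(U)$, and functions $\tilde z_k\in BD(V)$ with $\tilde z_k=z_k$ in $V\setminus O_k$, such that
\[
\tilde z_k\to0\text{ in }L^1(V),\qquad E\tilde z_k\wsto0,\qquad|E\tilde z_k-E^dz_k|(V)\le C\lambda_{z_k}(O_k\cup J_{z_k})+o(1).
\]
\end{corollary}

\begin{proof}
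Choose dyadic $\delta_k\to0$ so slowly that $\int_U|z_k|\wedge1\dd x\le\eta\delta_k^{n+1}$. Apply Proposition~\ref{trunc}(ii), and then \eqref{thin} and (B1).
\end{proof}

\section{Compactness}\label{sec:com}

Following an idea of \cite{BDM}, we separate the cells of a grid according to the mass they carry. Given $\eps\in(0,1]$, $\kappa\in(0,\frac12]$ and $L>0$, divide $\R^n$ into half-open axis-parallel \emph{grid cubes} $q$ of diameter $\kappa\eps$. Let $Z=Z(\gamma,\eps,\kappa,L)$ be the union of those with $H(\gamma)(q)>L\omega_n\eps^{n-1}$.

\begin{lemma}\label{grid}
For every finite $\M$-valued measure $\gamma$ on $\Omega$,
\begin{equation}\label{rough}
\eps^{-1}|Z|+\Hn(\partial Z)+|\gamma|(\R^n\setminus Z)\le CG_\eps(\gamma),
\end{equation}
with $C$ independent of $\eps$ and $\gamma$. For measures on $\R^n$ the same holds with $\Phi_\eps$ in place of $G_\eps$. Moreover, for some $N=N(n,\kappa)$,
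\begin{equation}\label{sharp}
\frac{f(NL)}{NL}\,H(\gamma)(\R^n\setminus Z)\le\Phi_\eps(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
For each $q$ meeting $\Omega$ choose $x_q\in q\cap\Omega$. The sets $B_{\eps/2}(x_q)\cap\Omega$ have volume at least $c\eps^n$ and bounded overlap. At their points $x$ we have $q\subset B_\eps(x)$. Hence $\sum_qH(\gamma)(q)\wedge\eps^{n-1}\le CG_\eps(\gamma)$, which gives \eqref{rough}. The same argument applies in $\R^n$.

Let $N$ bound the number of grid cubes meeting a ball of radius $\eps$. For $\gamma\mrs(\R^n\setminus Z)$, the argument of $f$ in $\Phi_\eps$ never exceeds $NL$. On $[0,NL]$ we have $f(t)\ge tf(NL)/(NL)$. Now \eqref{sharp} follows from Fubini's theorem.
\end{proof}

\begin{theorem}[Compactness]\label{com}
Let $\eps_k\to0$ and $\sup_k\E_{\eps_k}(u_k,\zeta_k)<\infty$. Along a subsequence, $\zeta_k\wto\zeta$ in $L^p$, and \eqref{conv} holds for some $u\in GBD(\Omega)$ and piecewise rigid motions $b_k$ on a fixed Caccioppoli partition. If $(u_k)$ is bounded in measure, a subsequence of $(u_k)$ itself converges a.e.\ to a function in $GBD(\Omega)$.
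\end{theorem}

\begin{proof}
The sequence $(\zeta_k)$ is bounded in $L^p$. Let $Z_k:=Z(e(u_k)-\zeta_k,\eps_k,\frac12,1)$ and $z_k:=u_k\chi_{\Omega\setminus Z_k}$. By \eqref{rough}, $\lambda_{z_k}(\Omega)$ is bounded and $|Z_k|\to0$. We pass to a subsequence with $\sum_k|Z_k|<\infty$ and apply (G3) to $(z_k)$. This gives \eqref{conv}.

If $(u_k)$ is bounded in measure, then $(b_k^j)_k$ is bounded whenever $|P_j|>0$. By \eqref{conv} there is only one such $j$, and a subsequence of $(b_k^j)_k$ converges.
\end{proof}

\section{Estimate from below of the $\Gamma$-lower limit}\label{sec:low}

In this section $\eps_k\to0$, and $(u_k,\zeta_k)$ is a sequence of bounded energy such that $\zeta_k\wto\zeta$ and \eqref{conv} holds with $u\in GBD(\Omega)$. Put $g_k:=e(u_k)-\zeta_k$. Let $\mu_k$ be the measure on $\Omega$ whose density is the integrand of $G_{\eps_k}(g_k)$, including the factor $1/\eps_k$. Passing to a subsequence, we assume that $\mu_k\wsto\mu$ in $\Omega$ and $|\zeta_k|\wto\bar\zeta$ in $L^p$. Then
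\begin{equation}\label{loc}
\limsup_k\Phi_{\eps_k}(g_k\chi_A)\le\mu(\overline A)\qquad\text{for open }A\Subset\Omega .
\end{equation}
We bound the jump part and the diffuse part of $\mu$ separately.

\subsection{The jump term}

We first show that convergence in measure suffices to restore the boundary values in \eqref{cell}.

\begin{lemma}\label{bdry}
Let $Q\in\mathcal Q_\nu$, $0<\sigma<\frac18$ and $S:=Q\setminus(1-4\sigma)\overline Q$. For any $\eps_k\to0$ and $v_k\in BD(Q)$ with $v_k\to u_{a,\nu}$ in measure,
\[
\varphi(a,\nu)\le\limsup_k\Phi_{\eps_k}(Ev_k\mrs Q)+C\limsup_k\Phi_{\eps_k}(Ev_k\mrs S)+C\sigma,
\]
where $C$ depends only on $n,f,H$ and $a$.
\end{lemma}

\begin{proof}
Let $w_k:=v_k-u_{a,\nu}$ and $m_k:=\Phi_{\eps_k}(Ew_k\mrs S)$. Then $m_k\le\Phi_{\eps_k}(Ev_k\mrs S)+C\sigma$, and we may assume that $(m_k)$ is bounded. Put $Z_k:=Z(Ew_k\mrs S,\eps_k,\frac12,1)$ and $z_k:=w_k\chi_{S\setminus Z_k}$. By Lemma~\ref{grid}, $\lambda_{z_k}(S)\le Cm_k$. Corollary~\ref{null}, with $U=S$ and $V=(1-\sigma)Q\setminus(1-3\sigma)\overline Q$, provides $\tilde z_k$ and $O_k$ with $\sum_is_{k,i}^{n-1}\le Cm_k$.

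Call a cube of $O_k$ large if its side is at least $\eps_k$, and small otherwise. Let $Z_k'$ be the closure of the union of all grid cubes that lie in $Z_k$, or meet a large cube, or have at least half of their volume covered by small cubes. The grid cubes meeting a large cube of side $s$ form a box with at most $C(s/\eps_k)^{n-1}$ boundary faces. The small cubes have total volume at most $C\eps_km_k$. Hence $\partial Z_k'$ consists of at most $Cm_k\eps_k^{1-n}$ faces of grid cubes. By \eqref{phi},
\begin{equation}\label{faces}
\Phi_{\eps_k}(\gamma\mrs\partial Z_k')\le Cm_k\qquad\text{for every measure }\gamma .
\end{equation}

If a grid cube $q\subset V$ is not contained in $Z_k'$, then $w_k=\tilde z_k$ on half of $q$. By (B2), the sum of $\int_q|w_k-\tilde z_k|\dd x$ over these cubes is at most
\[
C\eps_k\big(|Ew_k|(S\setminus Z_k)+|E\tilde z_k|(V)\big)\to0 .
\]
Thus $w_k\chi_{V\setminus Z_k'}\to0$ in $L^1_{\rm loc}(V)$. By Fubini's theorem there are $t_k\in(1-\frac52\sigma,1-\frac32\sigma)$ such that the traces satisfy $\int_{\partial(t_kQ)\setminus Z_k'}|w_k|\dd\Hn\to0$.

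Let $R_k:=t_kQ\setminus Z_k'$. The function $\hat v_k:=u_{a,\nu}+w_k\chi_{R_k}$ is admissible in \eqref{cell}. We split $E\hat v_k$ into its parts on $R_k$, on $\partial R_k$ and on $Q\setminus\overline{R_k}$. By \eqref{phi} and \eqref{faces},
\[
\varphi(a,\nu)\le\Phi_{\eps_k}(Ev_k\mrs Q)+Cm_k+o(1)+C\Hn(\nu^\perp\cap Q\setminus R_k).
\]
The last term is at most $C\sigma+o(1)$, because $Z_k'$ lies within distance $o(1)$ of $S$.
\end{proof}

\begin{Prop}\label{jump}
We have $\mu\ge\varphi([u],\nu_u)\Hn\mrs J_u$. Moreover, $\mu\ge2f_\infty\Hn\mrs\Sigma$, where $\Sigma:=\Omega\cap\bigcup_{i\ne j}(\partial^*P_i\cap\partial^*P_j)$.
\end{Prop}

\begin{proof}
By \cite[Theorem~4.17]{AFP}, $\Hn$-a.e.\ point of $\Omega\setminus\Sigma$ has density one for some $P_j$. Since $\varphi\le2f_\infty$, it suffices to prove the first estimate on $J_u\setminus\Sigma$, and the second estimate.

\emph{Step 1: The set $J_u\setminus\Sigma$.} We use the blow-up method \cite{FoMu}. Let $\vartheta$ be the density of the absolutely continuous part of $\mu$ with respect to $\Hn\mrs J_u$. For $\Hn$-a.e.\ $x_0\in J_u\setminus\Sigma$, some $P_j$ has density one at $x_0$ and, as $r\to0$,
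\[
r^{1-n}\mu(x_0+r\,\cdot)\wsto\vartheta(x_0)\Hn\mrs\nu^\perp,\qquad r^{1-n}\int_{B_r(x_0)}\bar\zeta\dd x\to0,
\]
where $\nu:=\nu_u(x_0)$. Let $a:=[u](x_0)$, take $Q,\sigma,S$ as in Lemma~\ref{bdry}, and set
\[
v_{k,r}(y):=(u_k-b_k^j)(x_0+ry)-u^-(x_0).
\]
Then $\lim_{r\to0}\limsup_k\int_Q|v_{k,r}-u_{a,\nu}|\wedge1\dd y=0$. For $A\in\{Q,S\}$, formulas \eqref{phi}, \eqref{scale} and \eqref{loc} give
\[
\limsup_k\Phi_{\eps_k/r}(Ev_{k,r}\mrs A)\le r^{1-n}\Big(\mu(x_0+r\overline A)+C\int_{x_0+rQ}\bar\zeta\dd x\Big).
\]
The upper limit of the right-hand side as $r\to0$ is at most $\vartheta(x_0)\Hn(\overline A\cap\nu^\perp)$. Applying Lemma~\ref{bdry} to a diagonal sequence with $\eps_k/r\to0$, we get $\varphi(a,\nu)\le\vartheta(x_0)+C(1+\vartheta(x_0))\sigma$. Now let $\sigma\to0$.

\emph{Step 2: The set $\Sigma$.} Let $x_0\in\Omega\cap\partial^*P_i\cap\partial^*P_j$, with normal $\nu$, and let $d_k:=b_k^i-b_k^j$. Then $\|d_k\|\to\infty$ in any norm on rigid motions. Along a subsequence $d_k/\|d_k\|\to d\ne0$. Fix $\xi\in S^{n-1}$ with $d\cdot\xi\not\equiv0$; such directions are dense. The $\xi$-component of a rigid motion is constant on each line $y+\R\xi$, and $|d_k\cdot\xi|\to\infty$ on almost every such line.

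For $B=B_r(x_0)\Subset\Omega$, let $Y$ be the set of $y\in\xi^\perp$ whose line meets both $P_i\cap B$ and $P_j\cap B$ in positive length. By \eqref{conv}, for a.e.\ $y\in Y$ the oscillation of $(u_k)^\xi_y$ on $B^\xi_y$ tends to infinity. Hence so does the integral of $|e(u_k)|$ over this segment.

Let $Z_k:=Z(g_k,\eps_k,\kappa,L)$, and let $Y_k$ be the set of $y\in Y$ whose line meets $Z_k\cap B$. By \eqref{rough}, $\int_{B\setminus Z_k}|e(u_k)|\dd x$ is bounded. Therefore $\Hn(Y\setminus Y_k)\to0$. At distance less than $(1-\kappa)\eps_k$ from $Z_k$, the density of $\mu_k$ is at least $f(L)/\eps_k$. Thus
\[
\mu_k(B_{r+\eps_k}(x_0))\ge2(1-\kappa)f(L)\Hn(Y_k).
\]
Letting $k\to\infty$, and then $\kappa\to0$ and $L\to\infty$, we obtain $\mu(\overline B)\ge2f_\infty\Hn(Y)$.

The blow-ups of $P_i$ and $P_j$ at $x_0$ are complementary half-spaces. So $\liminf_{r\to0}r^{1-n}\Hn(Y)\ge\omega_{n-1}|\xi\cdot\nu|$. Letting $\xi\to\nu$, we see that the lower $(n-1)$-density of $\mu$ at $x_0$ is at least $2f_\infty$. The claim follows from \cite[Theorem~2.56]{AFP}.
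\end{proof}

\subsection{The volume and Cantor terms}

The next lemma treats both terms at once. Its proof first discards the part of the strain that concentrates on thin sets. This is an argument of biting type; compare \cite{Lar} for the removal of concentrations in $SBV$.

\begin{lemma}\label{lsc}
Let $z_k,z\in GBD(U)$ with $z_k\to z$ in measure, $E^cz_k=0$ and $\sup_k\big(\|e(z_k)\|_{L^1}+\Hn(J_{z_k})\big)<\infty$. If $\zeta_k\wto\zeta$ in $L^p(U;\M)$, then
\[
H(E^dz-\zeta)(U)\le\liminf_k\int_UH(e(z_k)-\zeta_k)\dd x .
\]
\end{lemma}

\begin{proof}
We may assume that the lower limit is a limit. Fix $\sigma>0$ and a Lipschitz open set $V\Subset U$. Let $\Lambda<\infty$ be the supremum of $\limsup_k\int_{U\cap O_k}|e(z_k)|\dd x$ over all thin sequences. Choose a thin sequence $(O_k')$ of finite unions of cubes, and a subsequence, such that $\lim_k\int_{U\cap O_k'}|e(z_k)|\dd x>\Lambda-\sigma$.

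Set $z_k':=z_k\chi_{U\setminus O_k'}$ and $\zeta_k':=\zeta_k\chi_{U\setminus O_k'}$. Then $z_k'\to z$ in measure, $\zeta_k'\wto\zeta$, and $\Hn(J_{z_k'})$ is bounded. The union of two thin sequences is thin. Hence the definition of $\Lambda$ and \eqref{thin} show that $w_k:=z_k'-z$ satisfies
\[
\limsup_k|E^dw_k|(O_k)\le\sigma\qquad\text{for every thin sequence }(O_k).
\]
By (G2) and dominated convergence we can now choose $M>0$ so small that, for all $k$,
\[
\int_{J_{w_k}}|[w_k]|\wedge M\dd\Hn\le M\Hn(J_{z_k'})+\int_{J_z}|[z]|\wedge M\dd\Hn\le\sigma .
\]
Apply Corollary~\ref{null} to $w_k/M$ and multiply the resulting functions by $M$. This gives $\tilde w_k\in BD(V)$ with $E\tilde w_k\wsto0$ and $\limsup_k|E\tilde w_k-E^dw_k|(V)\le C\sigma$, where $C$ depends only on $n$. Since $e(z_k')=E^dw_k+E^dz$, we conclude that
\begin{align*}
\lim_k\int_UH(e(z_k)-\zeta_k)\dd x&\ge\liminf_k\int_VH(e(z_k')-\zeta_k')\dd x\\
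&\ge\liminf_kH(E\tilde w_k+E^dz-\zeta_k')(V)-C\sigma\\
&\ge H(E^dz-\zeta)(V)-C\sigma .
\end{align*}
Let $\sigma\to0$ and $V\uparrow U$.
\end{proof}

\begin{Prop}\label{diff}
We have $\mu\ge c_0H(E^du-\zeta)$.
\end{Prop}

\begin{proof}
Let $A\Subset\Omega$ be open and $Z_k:=Z(g_k\chi_A,\eps_k,\frac12,L)$. By \eqref{rough}, Lemma~\ref{lsc} applies in $A$ to $(u_k-b_k)\chi_{A\setminus Z_k}$ and $\zeta_k\chi_{A\setminus Z_k}$. Together with \eqref{loc} and \eqref{sharp}, it gives
\[
\mu(\overline A)\ge\frac{f(NL)}{NL}\liminf_k\int_{A\setminus Z_k}H(g_k)\dd x\ge\frac{f(NL)}{NL}\,H(E^du-\zeta)(A).
\]
Let $L\to0$, and then let $A$ decrease to an arbitrary compact subset of $\Omega$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{liminf}
If $\eps_k\to0$, $\zeta_k\wto\zeta$ in $L^p$, and \eqref{conv} holds with $u\in GBD(\Omega)$, then $\liminf_k\E_{\eps_k}(u_k,\zeta_k)\ge\E(u,\zeta)$.
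\end{theorem}

\begin{proof}
We may assume that the energies converge to a finite limit, and define $\mu$ as above. The two lower bounds $\varphi([u],\nu_u)\Hn\mrs J_u$ and $c_0H(E^du-\zeta)$ are mutually singular, so $\mu$ dominates their sum. Moreover, $\liminf_kG_{\eps_k}(g_k)\ge\mu(\Omega)$, and $\int_\Omega W(\zeta)\dd x$ is weakly lower semicontinuous.
\end{proof}

Theorem~\ref{main}(i) follows. Indeed, if the lower limit there is finite, then $u\in GBD(\Omega)$ by Theorem~\ref{com}. We then apply Theorem~\ref{liminf}, with the trivial partition and $b_k=0$, to an a.e.\ convergent subsequence realizing the lower limit.

\section{Estimate from above of the $\Gamma$-upper limit}\label{sec:up}

Fix $\zeta\in L^p(\Omega;\M)$ and write
\[
I_\zeta(u):=c_0H(E^du-\zeta)(\Omega)+\int_{J_u}\varphi([u],\nu_u)\dd\Hn .
\]
By Lemma~\ref{basic} and (G1),
\begin{equation}\label{lip}
|I_\zeta(u)-I_\zeta(v)|\le C\lambda_{u-v}(\Omega)\qquad\text{for }u,v\in GBD(\Omega).
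\end{equation}
We construct recovery sequences in $BD$ and then pass to $GBD$ by density. For use in Section~\ref{sec:min}, we keep track of whether a function \emph{vanishes near $\overline D$}, that is, a.e.\ in the intersection of $\Omega$ with a neighborhood of $\overline D$.

\begin{Prop}\label{upBD}
For $u\in BD(\Omega)$ there are $u_\eps\in C^\infty(\overline\Omega;\R^n)$ with $u_\eps\to u$ in $L^1$ and $\limsup_{\eps\to0}G_\eps(e(u_\eps)-\zeta)\le I_\zeta(u)$. If $u$ vanishes near $\overline D$, the $u_\eps$ can be chosen to do so as well.
\end{Prop}

\begin{proof}
Fix $\sigma>0$. By a diagonal argument, it suffices to obtain the convergence and the energy bound up to errors $C\sigma$, where $C$ may depend on $u$.

\emph{Step 1: Flattening the jump set.} Choose an open set $A$ with $J_u\subset A\subset\Omega$ and $\int_A|\zeta|\dd x\le\sigma$. If $u$ vanishes near $\overline D$, take $A$ at positive distance from $D$. For $x\in J_u$ let $\bar u_x:=u^-(x)+u_{[u](x),\nu_u(x)}(\cdot-x)$, and let $Q_r:=x+rQ$ with some $Q\in\mathcal Q_{\nu_u(x)}$. For $\Hn$-a.e.\ $x\in J_u$ we have, as $r\to0$,
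\begin{gather*}
r^{-n}\int_{Q_r}|u-\bar u_x|\dd y\to0,\qquad r^{1-n}|Eu|(J_u\cap Q_r)\to|[u]\odot\nu_u|(x)>0,\\
r^{1-n}\int_{J_u\cap Q_r}\varphi([u],\nu_u)\dd\Hn\to\varphi([u],\nu_u)(x).
\end{gather*}
By Fubini's theorem there are therefore arbitrarily small $r$ with $\overline{Q_r}\subset A$, $|Eu|(\partial Q_r)=0$ and
\begin{align*}
\int_{Q_r}|u-\bar u_x|\dd y+\int_{\partial Q_r}|u-\bar u_x|\dd\Hn&\le\sigma|Eu|(J_u\cap Q_r),\\
r^{n-1}\varphi([u],\nu_u)(x)&\le\int_{J_u\cap Q_r}\varphi([u],\nu_u)\dd\Hn+\sigma|Eu|(J_u\cap Q_r).
\end{align*}
By Morse's covering theorem \cite{FL}, finitely many such cubes $Q_i$ with disjoint closures cover $J_u$ up to a set of $|Eu|$-measure $\sigma$. Denote their centers and sides by $x_i$ and $r_i$, and put $a_i:=[u](x_i)$, $\nu_i:=\nu_u(x_i)$ and $\Pi_i:=Q_i\cap(x_i+\nu_i^\perp)$.

Let $\tilde u:=\bar u_{x_i}$ in $Q_i$ and $\tilde u:=u$ elsewhere. Then $\|\tilde u-u\|_{L^1}\le C\sigma$, and
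\begin{equation}\label{flatten}
\begin{gathered}
E\tilde u-\zeta=\gamma_0+\sum_ia_i\odot\nu_i\,\Hn\mrs\Pi_i,\qquad\text{where}\\
c_0H(\gamma_0)(\Omega)+\sum_ir_i^{n-1}\varphi(a_i,\nu_i)\le I_\zeta(u)+C\sigma .
\end{gathered}
\end{equation}

\emph{Step 2: Inserting the microstructure.} Choose competitors $(\eps_i,Q^i,v_i)$ in \eqref{cell} with
\[
\sum_ir_i^{n-1}\big(\Phi_{\eps_i}(Ev_i\mrs Q^i)-\varphi(a_i,\nu_i)\big)\le\sigma .
\]
For small $\eps$ let $t_i:=\eps/\eps_i$. Cover $\Pi_i$, up to a set of area $O(\eps)$, by at most $(r_i/t_i)^{n-1}$ disjoint cubes $y+t_iQ^i\subset Q_i$ with $y\in\Pi_i$. In each of them replace $\tilde u$ by $u^-(x_i)+v_i((\cdot-y)/t_i)$. The resulting functions $w_\eps\in BD(\Omega)$ converge to $\tilde u$ in $L^1$.

The functionals $G_\eps$ and $\Phi_\eps$ agree on measures supported at distance more than $2\eps$ from $\partial\Omega$. So subadditivity, \eqref{phi} and \eqref{scale} give
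\[
G_\eps(Ew_\eps-\zeta)\le G_\eps(\gamma_0)+\sum_ir_i^{n-1}\varphi(a_i,\nu_i)+\sigma+O(\eps).
\]
Since $|B_\eps(x)\cap\Omega|\ge c\eps^n$ for $x\in\Omega$, we also have
\[
G_\eps(\gamma_0)\le c_0H(\gamma_0)(\Omega)+C|\gamma_0|\big(\{x\in\Omega:\dist(x,\partial\Omega)<2\eps\}\big).
\]
The last term tends to zero. By \eqref{flatten}, $\limsup_\eps G_\eps(Ew_\eps-\zeta)\le I_\zeta(u)+C\sigma$.

\emph{Step 3: Smoothing.} Fix $\eps$. Extend $\zeta$ by zero, and extend $w_\eps$ by a $W^{1,1}$ function with the same trace on $\partial\Omega$. If $u$ vanishes near $\overline D$, a cut-off makes the extension vanish there too. The measure $\gamma:=Ew_\eps-\zeta$ does not charge $\partial\Omega$. For standard mollifiers $\rho_j$,
\[
H(e(w_\eps*\rho_j)-\zeta)\le H(\gamma)*\rho_j+C|\zeta*\rho_j-\zeta| .
\]
For a.e.\ $x$, the integral of the right-hand side over $B_\eps(x)\cap\Omega$ tends to $H(\gamma)(B_\eps(x)\cap\Omega)$. As $f$ is bounded, continuous and nondecreasing, $\limsup_jG_\eps(e(w_\eps*\rho_j)-\zeta)\le G_\eps(Ew_\eps-\zeta)$. Take $u_\eps:=w_\eps*\rho_j$ with $j=j(\eps)$ large.
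\end{proof}

\begin{Prop}[Strong density of $BD$ in $GBD$]\label{dense}
For $u\in GBD(\Omega)$ there are $v_k\in BD(\Omega)$ with $|\{v_k\ne u\}|\to0$ and $\lambda_{v_k-u}(\Omega)\to0$. If $u$ vanishes near $\overline D$, the $v_k$ can be chosen to do so as well.
\end{Prop}

\begin{proof}
Extend $u$ by zero to a ball $U\Supset\Omega$, and fix $\sigma>0$. By (G1) and Lusin's theorem there are finitely many disjoint compact sets $\Sigma_i\subset J_u$ with $\lambda_u(J_u\setminus\bigcup_i\Sigma_i)\le\sigma$ and the following properties. Each $\Sigma_i$ lies in an entire $C^1$ graph $\Gamma_i$. On $\Sigma_i$, the vector $\nu_u$ is the normal pointing into the epigraph $\Gamma_i^+$, and $[u]$ is continuous.

Choose $\phi_i\in C_c^\infty(U;\R^n)$, supported in small disjoint neighborhoods of the $\Sigma_i$, such that
\[
\sum_i\Big(\int_{\Sigma_i}|[u]-\phi_i|\dd\Hn+\Hn(\Gamma_i\cap\spt\phi_i\setminus\Sigma_i)\Big)\le\sigma .
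\]
Then $w:=\sum_i\phi_i\chi_{\Gamma_i^+}$ belongs to $BD(U)$, and $z:=u-w$ satisfies $\lambda_z(J_z)\le2\sigma$.

Apply Proposition~\ref{trunc}(i) to $z$ with $V=\Omega$, obtaining $O_\delta$ and $z_\delta\in BD(\Omega)$. As $\delta\to0$, the sets $O_\delta$ form a thin sequence. By \eqref{thin}, for small $\delta$ we have $|O_\delta|\le\sigma$ and $\lambda_z(O_\delta\cup J_z)\le3\sigma$. So $v:=z_\delta+w\in BD(\Omega)$ equals $u$ outside $O_\delta$, and $\lambda_{v-u}(\Omega)\le C\sigma$.

If $u$ vanishes near $\overline D$, we can arrange the same for $w$, and hence for $z$. Since $\lambda_z(K_i)>0$ in \eqref{cubes}, the set $O_\delta$ then stays away from $\overline D$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume $u\in GBD(\Omega)$. Combine Propositions~\ref{upBD} and~\ref{dense} with \eqref{lip}, and take a diagonal sequence. This is possible because $\zeta$ stays fixed and convergence in measure is metrizable.
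\end{proof}

\begin{proof}[Proof of Corollary~\ref{flat}]
Let $u_\eps\to u$ in $L^1$ and $\gamma_\eps\to\gamma$ in the flat norm. Along any sequence of bounded energy, $Eu_\eps-\gamma_\eps$ is bounded in $L^p$ and converges to $Eu-\gamma$ in distributions, hence weakly in $L^p$. So Theorem~\ref{main}(i) applies. Conversely, if $\zeta:=Eu-\gamma\in L^p$, then $u\in BD(\Omega)$. Take $u_\eps$ from Proposition~\ref{upBD} and $\gamma_\eps:=Eu_\eps-\zeta$. Then $\|\gamma_\eps-\gamma\|_{\rm flat}\le C\|u_\eps-u\|_{L^1}\to0$.
\end{proof}

\section{Convergence of the minimal energies}\label{sec:min}

To impose the Dirichlet condition on recovery sequences, we move the cracks lying on $\partial D$ slightly away from $D$.

\begin{lemma}\label{shift}
Let $u\in GBD(\Omega)$ vanish a.e.\ in $D$. There are $v_k\in GBD(\Omega)$ vanishing near $\overline D$ such that $v_k\to u$ in measure and $\limsup_kI_\zeta(v_k)\le I_\zeta(u)$.
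\end{lemma}

\begin{proof}
Extend $u$ and $\zeta$ by zero. At $\Hn$-a.e.\ point of $\partial D$ there are a tangent plane, an outer normal $\nu$ and an outer approximate limit $a$ of $u$. Since $D\subset\Omega$, we have $a=0$ a.e.\ on $\partial D\cap\partial\Omega$. Thus $\int_{\partial D}\varphi(a,\nu)\dd\Hn$ is the contribution of $\partial D\cap\Omega$ to $I_\zeta(u)$.

Fix $\sigma\in(0,\frac14)$ and a neighborhood $A$ of $\partial D$ with $|A|+\int_A|\zeta|\dd x\le\sigma$. By Morse's theorem, we can cover $\partial D$ up to $\Hn$-measure $\sigma$ by finitely many open cubes $Q_i\Subset A$ with disjoint closures, as follows. The cube $Q_i$ has center $x_i\in\partial D$, side $r_i$, and two faces orthogonal to $\nu_i:=\nu(x_i)$. With $a_i:=a(x_i)$ and $h_i(x):=(x-x_i)\cdot\nu_i$, we have $|h_i|<\sigma r_i$ on $\partial D\cap Q_i$, the set $Q_i\cap\{h_i\le-\sigma r_i\}$ lies in $D$, and
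\begin{gather*}
r_i^{n-1}\le2\Hn(\partial D\cap Q_i),\qquad\int_{Q_i\cap\{h_i>0\}}|u-a_i|\wedge1\dd x\le\sigma^2r_i^n,\\
r_i^{n-1}\varphi(a_i,\nu_i)\le\int_{\partial D\cap Q_i}\varphi(a,\nu)\dd\Hn+\sigma r_i^{n-1}.
\end{gather*}
Choose $t_i\in(\sigma r_i,2\sigma r_i)$ such that the trace of $u$ on $T_i:=Q_i\cap\{h_i=t_i\}$ satisfies $\int_{T_i}|u-a_i|\wedge1\dd\Hn\le\sigma r_i^{n-1}$. Cover the compact set $\partial D\setminus\bigcup_iQ_i$ by finitely many open cubes in $A$ of total surface at most $C\sigma$. Let $R$ be the union of these cubes and of the slabs $Q_i\cap\{|h_i|<t_i\}$.

The function $v:=u\chi_{\Omega\setminus R}$ vanishes near $\overline D$, and $|\{v\ne u\}|\le\sigma$. Its diffuse energy exceeds that of $u$ by at most $C\sigma$. It has no jump on $\partial D$ or on the lower faces of the slabs. By Lemma~\ref{basic}, its jumps on the faces $T_i$ cost at most $\int_{\partial D}\varphi(a,\nu)\dd\Hn+C\sigma$. The rest of $\partial R$ has area at most $C\sigma$, and $\varphi\le2f_\infty$. Hence $I_\zeta(v)\le I_\zeta(u)+C\sigma$.
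\end{proof}

\begin{proof}[Proof of Theorem~\ref{dir}]
Let $(u,\zeta)\in X_D$ have finite energy. Apply Lemma~\ref{shift}, Proposition~\ref{dense} and Proposition~\ref{upBD} in turn to $(u-u_0,\zeta-e(u_0))$, and then add $(u_0,e(u_0))$. This yields a recovery sequence in $X_D$. So $\limsup_\eps\inf_{X_D}\E_\eps\le\inf_{X_D}\E<\infty$.

Now apply Theorem~\ref{com} to a sequence of almost minimizers. If $|P_j\cap D|>0$, then $(b_k^j)_k$ converges, because $u_k=u_0$ in $D$. By \eqref{conv} there is exactly one such index, say $j=1$. Replace $b_k^1$ by $0$ and $u$ by $u+(\lim_kb_k^1)\chi_{P_1}$. Then \eqref{conv} still holds, $b_k=0$ in $D$, and $(u,\zeta)\in X_D$. Theorem~\ref{liminf} gives $\E(u,\zeta)\le\liminf_k\inf_{X_D}\E_{\eps_k}$. Since $(\eps_k)$ was arbitrary, all assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{one}]
A minimizer $Z$ in the definition of $\psi(A)$ satisfies $W(Z)\le W(0)+c_0H(Z)$, so it is bounded independently of $A$. By measurable selection, the stated limit equals $\min_\zeta\E(u,\zeta)$. The upper bound follows from Theorem~\ref{main}(ii). For the lower bound, choose almost optimal $\zeta_\eps$ along a sequence of bounded energy, extract a weakly convergent subsequence, and use Theorem~\ref{main}(i).
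\end{proof}

\section{The surface energy density}\label{sec:surf}

We now prove Theorem~\ref{surf}. Its first assertions are contained in Lemma~\ref{basic}. We take $\Omega=Q\in\mathcal Q_\nu$ and $\zeta=0$. By Theorem~\ref{main} and a diagonal argument, $I_0$ is lower semicontinuous on $GBD(Q)$ with respect to convergence in measure.

\begin{proof}[Proof of Theorem~\ref{surf}(i)]
The function $t\mapsto\varphi(ta,\nu)$ is the infimum of the concave functions $t\mapsto\Phi_\eps(tEv\mrs Q)$, and it is at most $c_0tH(a\odot\nu)$. The staircases $k^{-1}\lfloor kx\cdot\nu\rfloor a$ converge to $(x\cdot\nu)a$. So lower semicontinuity gives $\liminf_kk\varphi(a/k,\nu)\ge c_0H(a\odot\nu)$, which identifies the slope at $0$.

By Theorem~\ref{main}(ii) there are $\eps_k\to0$ and $u_k$ with $u_k-ku_{a,\nu}\to0$ a.e.\ and $G_{\eps_k}(e(u_k))\le\varphi(ka,\nu)+1/k$. The second estimate of Proposition~\ref{jump}, with $b_k=ku_{a,\nu}$, gives $\liminf_k\varphi(ka,\nu)\ge2f_\infty$.
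\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}(ii)]
Let $s:=H(a\nu)$ if $n=1$, and $s:=|a\cdot\nu|$ if $H=|\cdot|$. We must show $\varphi(a,\nu)\ge\theta(s)$, and may assume $s>0$. Let $(\eps,Q,v)$ be a competitor. Use coordinates $(x',t)$ in which $\nu=e_n$ and $Q=Q'\times(-\frac12,\frac12)$.

Almost every slice $v^\nu_y$ has total increment $a\cdot\nu$. Hence $H(Ev)\ge s\,(\mathcal L^{n-1}\mrs Q')\otimes\pi_y$ for a measurable family of probability measures $\pi_y$ on $\R$. Extend this family $Q'$-periodically in $y$. By the subadditivity of $f$,
\[
\Phi_\eps(Ev\mrs Q)\ge\frac1\eps\int_{Q'}\int_\R f(m_{x'}(t))\dd t\dd x',
\]
where
\[
m_{x'}(t):=\frac{s}{\omega_n\eps^{n-1}}\int_{|y|<\eps}\pi_{x'+y}\big((t-h_y,t+h_y)\big)\dd y,\qquad h_y:=\sqrt{\eps^2-|y|^2}.
\]
Let $m^*$ be the function obtained when all $\pi_y$ equal $\delta_0$. Then $\int m_{x'}=\int m^*$, and for each set $T\subset\R$ of finite measure,
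\[
\int_Tm_{x'}\dd t\le\frac{s}{\omega_n\eps^{n-1}}\int_{|y|<\eps}|T|\wedge2h_y\dd y=\int_{-|T|/2}^{|T|/2}m^*\dd t .
\]
Taking $T=\{m_{x'}>\tau\}$ with $\tau>0$ gives $\int(m_{x'}-\tau)_+\le\int(m^*-\tau)_+$. Equivalently, $\int m_{x'}\wedge\tau\ge\int m^*\wedge\tau$. Now $f(r)=\int_{(0,\infty)}r\wedge\tau\dd(-f'')(\tau)$, and $-f''$ is a nonnegative measure. Therefore $\int f(m_{x'})\dd t\ge\int f(m^*)\dd t=\eps\theta(s)$.
\end{proof}

For the last part we use two competitors. The first is the classical zigzag, cf.\ \cite{AB}. The second contains rotating inclusions; competitors of this kind were used for local surface energies in \cite{FPS}.

\begin{proof}[Proof of Theorem~\ref{surf}(iii)]
Let $s_*:=\omega_n/\omega_{n-1}$. Then $\theta(s_*)=c_0s_*$, and for $s\le2s_*$,
\begin{equation}\label{kink}
\theta(s)=c_0s-c_0\int_{-1}^1\Big(\frac s{s_*}(1-t^2)^{\frac{n-1}2}-1\Big)_+\dd t\le c_0s-c\,(s-s_*)_+^{3/2}.
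\end{equation}

\emph{Case 1: For some $a$, the function $\nu\mapsto H(a\odot\nu)$ is not constant on $S^{n-1}$.} Then $s(\beta):=H(a\odot\nu_\beta)$ is nonconstant along some great circle $\nu_\beta=\nu\cos\beta+\tau\sin\beta$. Convexity and homogeneity of $H$ give $s''+s\ge0$ in distributions. So the Lipschitz function $s$ has a second-order expansion almost everywhere. After shifting $\beta$ and rescaling $a$, we may thus assume
\begin{equation}\label{taylor}
s(\beta)=s_*+s_1\beta+O(\beta^2)\qquad\text{with }s_1\ne0 .
\end{equation}
Approximate the half-space $\{x\cdot\nu>0\}$ by sets $A_k$ with sawtooth boundaries having normals $\nu_{\pm\beta}$. Lower semicontinuity along $a\chi_{A_k}$, together with \eqref{kink} and \eqref{taylor}, gives
\[
\varphi(a,\nu)\le\frac{\theta(s(\beta))+\theta(s(-\beta))}{2\cos\beta}\le c_0s_*+C\beta^2-c\beta^{3/2}<\theta(s_*)
\]
for small $\beta>0$.

For $H=|\cdot|$ we have $2s(\beta)^2=|a|^2+(a\cdot\nu_\beta)^2$. So \eqref{taylor} holds as soon as $|a\odot\nu|=s_*$ and $(a\cdot\nu)(a\cdot\tau)\ne0$. This proves the assertion on the Euclidean norm.

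\emph{Case 2: All these functions are constant.} Since $a\odot\nu=\nu\odot a$, we then have $H(a\odot\nu)=\bar c\,|a||\nu|$ for some $\bar c>0$. Let $\nu:=e_2$ and $a:=\alpha e_1$, with $\alpha:=s_*/\bar c$. Define $\varrho\colon\R\to[0,\frac12)$ by $\varrho-\varrho^2=(\frac1{16}-x_1^2)_+$. For $|x_1|\le2$ set
\[
v(x):=\begin{cases}\alpha(x_2e_1-x_1e_2)&\text{if }|x_2|<\varrho(x_1),\\ \frac\alpha2\operatorname{sign}(x_2)\,e_1&\text{otherwise},\end{cases}
\]
and extend $v$ with period $4$ in $x_1$. The measure $Ev$ consists of jumps only.

For $|x_1|<\frac14$ we have $(\frac12-\varrho)\varrho'=-x_1$. So on each of the two arcs $x_2=\pm\varrho(x_1)$,
\[
|[v]|\sqrt{1+\varrho'^2}=\alpha(\tfrac12-\varrho)(1+\varrho'^2)=\alpha\big(\tfrac12-(x_1\varrho)'\big).
\]
Thus the projection of $H(Ev)$ onto $e_2^\perp$ has density $s_*(1-2(x_1\varrho)')$ for $|x_1|\le2$. Its mean is $s_*$, as for the flat crack.

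Consider the unit ball centered at $(\frac54-\sigma)e_1$, with $\sigma>0$ small. Its sections parallel to the $(x_1,x_2)$-plane are discs of radii $R\le1$. A disc with $R\le1-\sigma$ misses the arcs and carries mass $2Rs_*$. If $R>1-\sigma$, the boundary of the disc crosses the arcs at $(\bar x,\pm\bar\varrho)$, where $\frac14-\sigma<\bar x<\frac14$ and $0<\bar\varrho=\varrho(\bar x)\le C\sigma$. Such a disc carries mass
\[
s_*\Big(R+\sqrt{R^2-\bar\varrho^2}+2\bar x\bar\varrho\Big)\ge s_*\big(2R-\bar\varrho^2/R+2\bar x\bar\varrho\big)>2Rs_* .
\]
So the ball carries mass greater than $s_*\omega_{n-1}=\omega_n$. The lower semicontinuous function $m(x):=H(Ev)(B_1(x))/\omega_n$ therefore exceeds $1$ on a nonempty open set. It is periodic in $x_1$ and independent of $x_3,\dots,x_n$. Since $f(m)=c_0m-c_0(m-1)_+$, the integral of $f(m)$ per unit area of $e_2^\perp$ is a number $\bar\theta<c_0s_*$.

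Finally, let $\eps_k\to0$, and apply Lemma~\ref{bdry} on the axis-parallel unit cube to $v_k:=v(\cdot/\eps_k)+a/2$. Its first term is at most $\bar\theta$, and the others tend to zero with the width of $S$. Hence $\varphi(a,\nu)\le\bar\theta<\theta(H(a\odot\nu))$.
\end{proof}

\end{document}
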